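\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Lam}{\mathsf{L}}
\newcommand{\MLLp}{\mathrm{MLL}^{\oplus}}
\newcommand{\bs}{\backslash}
\newcommand{\dn}{{\downarrow}}
\newcommand{\inp}{\mathsf{i}}
\newcommand{\out}{\mathsf{o}}
\newcommand{\row}[1]{\langle #1\rangle}
\newcommand{\enc}[1]{\lfloor #1\rfloor}

\title[The Lambek calculus in subexponential time]{Deciding the Lambek Calculus and Cyclic Linear Logic in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide derivability in the Lambek calculus and in cyclic multiplicative linear logic in deterministic time $2^{O(\sqrt{n\log n})}$, where $n$ is the size of the sequent. Both problems are NP-complete, and the previous general bound was $2^{O(n)}$. The algorithm handles units and lexical ambiguity. Conversely, we encode $t$ steps of a nondeterministic multitape Turing machine by $2^{o(t)}$ sequents of size $O(t^2/\log t)$. The exponent is therefore optimal, including its logarithmic factor, unless nondeterministic time $t$ can always be simulated in deterministic time $2^{o(t)}$.
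\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivations}
The Lambek calculus~\cite{Lambek} derives the inequations that hold in all residuated monoids. It is also the intuitionistic fragment of cyclic multiplicative linear logic (MLL)~\cite{Yetter}. Its derivability problem arises in automated reasoning about composition and residuals of binary relations, and in parsing with categorial grammars. This problem is NP-complete~\cite{Pentus06}.

Pous~\cite{Pous} proved that the typed versions of these systems can be decided with the untyped procedures, and observed that types can in turn be used to prune proof search. The gain is large in his experiments, but the search remains exponential. The tabular algorithms of Fowler~\cite{Fowler} and Pentus~\cite{Pentus10} are polynomial when the order of the formulae is bounded. They are exponential in the order, which may be linear in the size $n$ of the sequent. To our knowledge, no bound better than $2^{O(n)}$ was known for arbitrary sequents.

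In this paper we ask how fast a decision procedure for these systems can be. We give one that runs in time $2^{O(\sqrt{n\log n})}$, and we show that a smaller exponent would speed up the simulation of nondeterministic computation in general.

\subsection*{Overview}
The two bounds use the geometry of proof nets in opposite ways.
\begin{itemize}
\item Proof nets of cyclic MLL are planar, so they have small separators. However, the net is not part of the input, and guessing a separator of size $\sqrt n$ costs $n^{O(\sqrt n)}$. We first cut the formula into $k=O(n/\log n)$ clusters of logarithmic size. The unknown net then has separators made of $O(\sqrt k)$ clusters, and everything that matters along such a separator can be described with $O(\log n)$ bits per cluster. This gives the upper bound (Theorem~\ref{thm:upper}).
\item For the lower bound, we design terms that can slide along their neighbours in a proof. One such term makes a choice among polynomially many offsets, and this choice is visible along its whole length. It thus does the work of logarithmically many Boolean variables. It follows that a running time $2^{o(\sqrt{n\log n})}$ would give $\mathrm{NTIME}(t)\subseteq\mathrm{DTIME}(2^{o(t)})$ (Theorem~\ref{thm:lower}).
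\end{itemize}
The algorithm and the reductions are unconditional; the optimality statements are not. We do not rely on the Exponential Time Hypothesis, whose refutation has recently been announced (see~\cite{Brunner,Gaspers}). Besides the above consequence, we use the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{StearnsHunt}: there is no $\varepsilon>0$ such that 3SAT instances with $m$ clauses can be solved in time $2^{O(m^{1-\varepsilon})}$. Under SH, the best running time is $2^{n^{1/2+o(1)}}$ for cyclic MLL, with or without the additive connective $\oplus$, and it becomes $2^{n^{1-o(1)}}$ once $\with$ is added too.

\subsection*{Outline}
We fix the proof systems in~§\ref{sec:not}. The algorithm is given in~§\ref{sec:upper} and the lower bound in~§\ref{sec:lower}. We turn to residuated lattices in~§\ref{sec:add}, and we discuss related and future work in~§\ref{sec:ccl}.

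\section{Notation, proof systems}\label{sec:not}

We let $x,y,z$ range over variables, $a,b,c$ over terms, and $l$ over lists of terms. Concatenation of lists is written with a semicolon, and $\epsilon$ is the empty list or word. The \emph{size} of a sequent is its number of occurrences of variables, constants and connectives. Logarithms are in base two.

The calculus $\Lam_1$ has the following rules, and the mirror images of the last two for $b/a$.
\begin{gather*}
\frac{}{x\vdash x}\qquad \frac{}{\epsilon\vdash 1}\qquad
\frac{l;l'\vdash c}{l;1;l'\vdash c}\qquad
\frac{l\vdash a\quad l'\vdash b}{l;l'\vdash a\cdot b}\qquad
\frac{l;a;b;l'\vdash c}{l;a\cdot b;l'\vdash c}\\[1ex]
\frac{a;l\vdash b}{l\vdash a\bs b}\qquad
\frac{l''\vdash a\quad l;b;l'\vdash c}{l;l'';a\bs b;l'\vdash c}
\end{gather*}
Its unit-free fragment is $\Lam^*$. Lambek's original calculus $\Lam$ is obtained from $\Lam^*$ by forbidding empty antecedents. Cut is admissible in the three systems, and $\Lam_1$ derives $a_1;\dots;a_r\vdash a$ iff $a_1\cdots a_r\le a$ holds in all residuated monoids~\cite{Lambek,OnoKomori}.

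We shall use the following standard models. Given a rewriting system on words, let $\dn X$ be the set of words that rewrite to an element of $X$ in zero or more steps. The sets $X$ with $X=\dn X$ form a residuated monoid, with product $\dn(XY)$, unit $\dn\epsilon$, and divisions $X\bs Y=\{w\mid Xw\subseteq Y\}$ and $Y/X=\{w\mid wX\subseteq Y\}$.

Terms of \emph{cyclic MLL} are built from atoms $x,x^\bot$ and constants $1,\bot$ using $\otimes$ and $\parr$. The rules are
\[
\frac{}{\vdash x^\bot;x}\qquad\frac{}{\vdash 1}\qquad
\frac{\vdash l}{\vdash\bot;l}\qquad
\frac{\vdash l;a\quad\vdash b;l'}{\vdash l;a\otimes b;l'}\qquad
\frac{\vdash a;b;l}{\vdash a\parr b;l}\qquad
\frac{\vdash l;a}{\vdash a;l}\ .
\]
The system $\MLLp$ also derives $\vdash a\oplus b;l$ from either of $\vdash a;l$ and $\vdash b;l$. MALL moreover derives $\vdash a\with b;l$ from both. Cut is admissible~\cite{Yetter}. Negation $(-)^\bot$ exchanges $x$ with $x^\bot$, $1$ with $\bot$, $\otimes$ with $\parr$ and $\oplus$ with $\with$; it reverses lists and the arguments of $\otimes$ and $\parr$. Put $\enc x=x$, $\enc 1=1$, and
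\[
\enc{a\cdot b}=\enc a\otimes\enc b,\qquad
\enc{a\bs b}=\enc a^\bot\parr\enc b,\qquad
\enc{b/a}=\enc b\parr\enc a^\bot .
\]
Then $\Lam_1$ derives $l\vdash a$ iff cyclic MLL derives $\vdash\enc l^\bot;\enc a$ (see~\cite[§3.3]{Pous}).

The next lemma lets us move freely between the three Lambek calculi.

\begin{lem}\label{lem:variants}
Derivability in $\Lam_1$ reduces to derivability in $\Lam$ and in $\Lam^*$, and derivability in $\Lam$ reduces to derivability in $\Lam_1$. The reductions add one variable and increase size by a constant factor.
\end{lem}
\begin{proof}
For the first claim, let $E=e\bs e$ with $e$ fresh, and define $x^\pm=E\cdot x\cdot E$, $1^\pm=E$, and
\begin{align*}
(a\cdot b)^+&=E\bs((a^+\cdot b^+)/E), & (a\bs b)^+&=a^-\bs b^+, & (b/a)^+&=b^+/a^-,\\
(a\cdot b)^-&=a^-\cdot b^-, & (a\bs b)^-&=E\cdot(a^+\bs b^-), & (b/a)^-&=(b^-/a^+)\cdot E.
\end{align*}
If $\Lam_1$ derives $l\vdash a$, then $\Lam$ derives $l'\vdash a^+$ for every non-empty list $l'$ obtained from $l^-$ by inserting copies of $E$. This is proved by induction on the derivation. The two axioms follow from $E;\dots;E\vdash E$, and the left rule for $1$ just inserts a copy of $E$. In the rules with two premises, the copies of $E$ built into the translation make both antecedents non-empty. The other rules carry over unchanged. Conversely, interpreting $e$ by the unit gives $a^+$ and $a^-$ the same value as $a$. So $E;l^-\vdash a^+$ is derivable in $\Lam$, or in $\Lam^*$, iff $l\vdash a$ is derivable in $\Lam_1$.

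For the second claim, let $d$ be fresh and put
\[
x'=d\cdot x,\quad (a\cdot b)'=a'\cdot b',\quad (a\bs b)'=d\cdot(d\bs(a'\bs b')),\quad (b/a)'=d\cdot(d\bs(b'/a')).
\]
The product of a non-empty translated list has the form $d\cdot c$. We have $d\cdot(d\bs b)\le b$, and $d\cdot c\le b$ entails $d\cdot c\le d\cdot(d\bs b)$. Hence the translation of every rule of $\Lam$ is sound in residuated monoids.

Conversely, take an alphabet with the letter $d$ and one letter for each term. Let $\hat l$ be the word $d\,a_1\cdots d\,a_r$, where $l=a_1;\dots;a_r$. For non-empty lists $l_1,l_2$, rewrite $\hat l_1$ to $\hat l_2$ whenever $\Lam$ derives the product of $l_2$ from $l_1$. By cut, $\dn\hat a=\{\hat l\mid l\vdash a\text{ in }\Lam\}$. Interpret $d$ by $\{d\}$, and $x$ by $\{w\mid dw\in\dn\hat x\}$. By induction, $a'$ has value $\dn\hat a$. For instance, the value of $(a\bs b)'$ is generated by the words $dw$ such that $\hat a\,dw\in\dn\hat b$; these are the words $\hat l$ with $l$ non-empty and $a;l\vdash b$. So if the translation of $l\vdash a$ is valid, then $\hat l\in\dn\hat a$, and $\Lam$ derives $l\vdash a$.
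\end{proof}

\section{Cyclic MLL}\label{sec:upper}

We first turn derivability into the acyclicity of a planar digraph. We then build this digraph piece by piece, keeping only one piece of each kind.

\subsection{Proof nets}

\begin{lem}\label{lem:units}
Derivability in $\MLLp$ reduces, with a linear increase in size, to derivability of a single term without constants.
\end{lem}
\begin{proof}
Let $E=e^\bot\parr e$ with $e$ fresh. Replace $1$ by $E$, $\bot$ by $E^\bot$, each $x$ by $E\otimes x\otimes E$, and each $x^\bot$ by the negation of this term. The sequents $\vdash E;E^\bot;\dots;E^\bot$, with zero or more copies of $E^\bot$, are derivable. By induction on derivations, the translation of a derivable sequent is thus derivable, even after inserting copies of $E^\bot$ anywhere. For the converse, substitute $1$ for $e$: the term $E$ becomes equivalent to $1$, and we conclude by cut. Finally, the rule for $\parr$ is invertible, so that we can join all terms of the sequent with $\parr$.
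\end{proof}

Consider a sequent without constants and without $\oplus$, and place its atoms on a circle. Each \emph{gap} between two consecutive atoms holds a connective or a semicolon; we count one semicolon between the last term and the first. A gap is \emph{open} if it holds $\parr$ or a semicolon. A \emph{linking} is a perfect matching of dual atoms by non-crossing chords, called \emph{links}. It cuts the disc into \emph{regions}.

A linking is \emph{correct} if every region has exactly one open gap, and the following digraph on gaps is acyclic: each connective points to its parent connective, if any, and each $\otimes$ points to the open gap of its region. This criterion is due to Pentus~\cite{Pentus98}; we recall its proof.

\begin{prop}\label{prop:nets}
Such a sequent is derivable iff it has a correct linking.
\end{prop}
\begin{proof}
The axiom has a correct linking, and the rule for $\parr$ preserves correctness in both directions. The rule for $\otimes$ merges one region from each premise. The merged region contains the new $\otimes$, and its only open gap is a semicolon, so that no cycle appears.

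Conversely, take a correct linking; we may assume that no term has $\parr$ at its root. If there is no connective, every region has a single gap, so there is a single link and the sequent is an axiom. Otherwise, choose a $\otimes$ from which no other $\otimes$ is reachable. It is the root of its term. The open gap of its region is a semicolon, since from a $\parr$ one reaches a $\otimes$ at a root. Cutting the disc inside this region, from the $\otimes$ to the semicolon, gives correct linkings of two premises of the tensor rule. We conclude by induction.
\end{proof}

From now on, we fix a term of size $n$ without constants, possibly containing $\oplus$. A \emph{slice} marks the nodes of its syntax tree as \emph{active} or not, subject to local conditions: the root is active, an active $\otimes$ or $\parr$ has two active children, an active $\oplus$ has exactly one, and an inactive node has none. A slice denotes a term without $\oplus$. By induction on derivations, our term is derivable iff one of its slices is.

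The arcs of Pentus's digraph depend on whole regions. We make them local. Given a slice and a linking of its active leaves, the \emph{wiring} is a digraph with three vertices $a^\downarrow,a^\circ,a^\uparrow$ for each active node $a$, and the following arcs.
\[
\begin{array}{ll}
c=a\otimes b: & c^\downarrow\to a^\downarrow,\quad a^\uparrow\to b^\downarrow,\quad b^\uparrow\to c^\uparrow,\quad a^\circ\to c^\circ,\quad b^\circ\to c^\circ,\quad c^\circ\to b^\downarrow\\[.4ex]
c=a\parr b: & c^\downarrow\to a^\downarrow,\quad a^\uparrow\to c^\circ,\quad b^\uparrow\to c^\uparrow,\quad a^\circ\to c^\circ,\quad b^\circ\to c^\circ\\[.4ex]
c\text{ a $\oplus$ with active child }a: & c^\downarrow\to a^\downarrow,\quad a^\uparrow\to c^\uparrow,\quad a^\circ\to c^\circ\\[.4ex]
\text{link }\{a,b\}: & a^\downarrow\to b^\uparrow,\quad b^\downarrow\to a^\uparrow
\end{array}
\]
We draw everything on a sphere, with the syntax tree outside the circle and the links inside. Thicken nodes into discs and edges into ribbons, and place $a^\downarrow,a^\circ,a^\uparrow$ in this order across the edge leading from $a$ to its parent. The arcs of each node can be drawn in its disc without crossings, and those of each link run along its ribbon. So the wiring is planar.

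\begin{lem}\label{lem:wiring}
A linking of a slice is correct iff it has as many links as there are active $\parr$ nodes, and its wiring is acyclic.
\end{lem}
\begin{proof}
The arcs between vertices $a^\downarrow$ and $a^\uparrow$ follow the boundary of each region, and are interrupted exactly at its open gaps. At a $\parr$ node $c$ the path is diverted to $c^\circ$; at the unique semicolon it stops. A region without an open gap thus yields a cycle. There is one more region than links, and one more open gap than active $\parr$ nodes. Hence both sides of the statement imply that every region has exactly one open gap.

Assume this. Then no cycle avoids the vertices $c^\circ$. The paths from one such vertex to the next go from a node to its parent, or from a $\otimes$ to the $\parr$ of its region. So the wiring has a cycle iff Pentus's digraph has one.
\end{proof}

\subsection{Clusters and pieces}

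Let $\beta=\lceil\log n\rceil$, with $n$ large. Repeatedly detach from the syntax tree a minimal subtree with at least $\beta$ nodes. Together with what remains at the end, this partitions the tree into at most $n/\beta+1$ connected \emph{clusters} of fewer than $2\beta$ nodes. Alongside each tree edge between two clusters, we draw a path of two \emph{dummy} edges through a new, empty cluster.

The clusters, the tree edges between them and the dummy edges form the \emph{skeleton}. It is a simple graph with $k=O(n/\log n)$ vertices, and thanks to the dummy edges it is 2-edge-connected. In the drawing, the clusters are disjoint discs. The \emph{ports} of a cluster are its leaves and its ends of skeleton edges. There are $O(\beta)$ of them, on the boundary of its disc.

A \emph{connection} covers one or two ports and flags them as active or inactive. It is one of the following:
\begin{itemize}
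\item a skeleton edge, with the same flag on both ports (always inactive for a dummy edge);
\item a link between two dual leaves, both flagged active;
\item a \emph{stub} on a single leaf, flagged inactive.
\end{itemize}
The flag of a tree edge stands for the status of its child end $a$. When it is active, we give each of the two ports its own copy of $a^\downarrow,a^\circ,a^\uparrow$, and join the copies by three arcs: towards the child for $a^\downarrow$, and towards the parent for the others. This only subdivides the wiring. Each active port now carries three vertices, its \emph{pins}. Each arc belongs either to one cluster or to one connection, and these parts meet only at pins.

\begin{defi}
A \emph{piece} $F$ is a set of connections covering each port at most once. A cluster is \emph{full} if all its ports are covered, and is a \emph{border} cluster if some but not all are. The piece is \emph{valid} if:
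\begin{enumerate}
\item no two of its links cross;
\item the nodes of each full cluster can be marked so as to agree with the flags and to satisfy the local conditions of a slice;
\item the digraph $W(F)$ formed by the arcs of its connections and of its full clusters is acyclic.
\end{enumerate}
Its \emph{balance} is the number of active $\parr$ nodes in full clusters minus the number of links. A \emph{solution} is a valid piece of balance zero that covers all ports.
\end{defi}

The marking in (2) is unique, since an inner node is active iff one of its children is. Subsets of valid pieces are valid. By Proposition~\ref{prop:nets} and Lemma~\ref{lem:wiring}, the term is derivable iff there is a solution.

\begin{defi}
The \emph{terminals} of a valid piece $F$ are the pins of the covered active ports of its border clusters. Its \emph{profile} consists of:
\begin{enumerate}
\item the set of covered ports;
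\item the flags of the covered ports of border clusters;
\item the balance;
\item the equivalence on uncovered leaves that relates two leaves if no link of $F$ separates them;
\item the reachability relation of $W(F)$ on terminals.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:exchange}
Let $F,F'$ be valid pieces with the same profile, and let $G$ cover none of their ports. If $F\cup G$ is valid, then $F'\cup G$ is valid and has the same profile.
\end{lem}
\begin{proof}
A link of $G$ crosses no link of $F$ iff its ends are equivalent for $F$. The equivalence of $F\cup G$ is the intersection of those of $F$ and $G$, on the leaves left uncovered. A cluster that is not full in $F$ sees the same flags in both unions. This settles conditions (1) and (2) of validity, and the first four components of the profile.

The digraphs $W(F\cup G)$ and $W(F'\cup G)$ are obtained by gluing one and the same digraph to $W(F)$ and to $W(F')$, along terminals only. Moreover, a terminal of the union that lies in $W(F)$ is a terminal of $F$. So acyclicity and the last component depend on $W(F)$ only through its reachability relation on terminals.
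\end{proof}

\subsection{Counting profiles}

Recording a topological order of the terminals would cost $\log n$ bits per terminal, which is too much. We use the following result instead.

\begin{thm}[Bonamy et al.~{\cite[§3]{Bonamy}}]\label{thm:patterns}
Fix $N$ points on the boundary of a disc. Only $2^{O(N)}$ relations on these points arise as the reachability relation of a digraph drawn in the disc without crossings.
\end{thm}

A partial order $R$ on such points is \emph{closed} if $(a,d)\in R$ whenever $(a,b),(c,d)\in R$ and the chords $ab$ and $cd$ cross. The next lemma, whose argument is also taken from~\cite{Bonamy}, gives a simple test for the relations of the theorem.

\begin{lem}\label{lem:closed}
The reachability relation of an acyclic digraph drawn in the disc without crossings is closed. There are $2^{O(N)}$ closed partial orders.
\end{lem}
\begin{proof}
Two paths with interleaved ends share a vertex, whence the first claim. For the second, let $R$ be closed. Draw each pair of $R$ as a straight arc, and put a vertex at each crossing. By Theorem~\ref{thm:patterns}, it suffices to show that the resulting reachability relation is $R$.

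Suppose $(a,b)\notin R$. Let $X$ be the maximal interval of points that contains $b$ and no $R$-successor of $a$. Its neighbours $a_1,a_2$ are successors of $a$, and so is $a$ itself. Assume $(c,d)\in R$ with $c\notin X$ and $d\in X$. By transitivity, $c$ is not a successor of $a$. So the chord $cd$ separates $a_1$ from $a_2$, and hence $a$ from some $a_i$. Closure then gives $(a,d)\in R$, a contradiction. Thus no arc enters the segment of the disc cut off around $X$, and $b$ is not reachable from $a$.
\end{proof}

We also need a decomposition theorem. A \emph{branch decomposition} of a graph is a tree whose inner nodes have degree three and whose leaves are the edges of the graph. Each edge of this tree splits the graph into two subgraphs, its \emph{sides}. The \emph{width} is the largest number of vertices shared by the two sides of a tree edge.

\begin{thm}[\cite{FominThilikos,Barriere}]\label{thm:branch}
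Every simple 2-edge-connected planar graph with $k$ vertices has a branch decomposition of width $O(\sqrt k)$ in which all sides are connected.
\end{thm}

The bound on the width is from~\cite{FominThilikos}; that the sides can be made connected without increasing the width is from~\cite{Barriere}. We fix an integer $w\ge 2$, with $w=O(\sqrt k)$, that bounds the width in this theorem.

A \emph{stretch} is the list of the terminals met along an arc of the boundary of one cluster. A profile is \emph{thin} if it has at most $w$ border clusters, and its reachability relation is closed for some cyclic order of the terminals made of at most $2w$ stretches.

\begin{lem}\label{lem:count}
There are $2^{O(w\log n)}$ thin profiles, and thinness can be tested in time $2^{O(w\log n)}$.
\end{lem}
\begin{proof}
There are $n^{O(w)}$ choices for the border clusters, and $2^{O(w\beta)}$ choices for their covered ports and flags. These data determine the set of all covered ports. Indeed, the skeleton is connected, the two ports of a skeleton edge are covered together, and so are all ports of a cluster that is not a border. (Without border clusters, either all ports are covered or none is.) The balance has $O(n)$ values.

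Now walk around the syntax tree, listing the ports met and ignoring dummy edges. Two successive ports are either the two ends of a tree edge, or neighbours around one cluster; each such pair of neighbours is met once. The status can change between covered and uncovered only at a pair of neighbours in a border cluster. So the uncovered leaves form $O(w\beta)$ intervals of the circle. The equivalence of the profile is a non-crossing partition of these intervals, and there are $2^{O(w\beta)}$ such partitions.

Finally, a stretch is determined by its first and last terminals, so there are $n^{O(w)}$ cyclic orders to consider. There are $O(w\beta)$ terminals, and Lemma~\ref{lem:closed} leaves $2^{O(w\beta)}$ relations for each order. Thinness is tested by trying all these orders.
\end{proof}

\subsection{The algorithm}

\begin{prop}\label{prop:build}
Every solution can be built from single connections by binary disjoint unions, in such a way that all the pieces involved have thin profiles.
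\end{prop}
\begin{proof}
The connections of a solution are the edges of a plane multigraph on the clusters, where stubs count as loops. Let $K$ be the underlying simple graph. It contains the skeleton, so it is 2-edge-connected. Associate with each edge $e$ of $K$ a \emph{class} consisting of the connections between its two ends, and add each loop to the class of some edge at its cluster.

Take a branch decomposition of $K$ as in Theorem~\ref{thm:branch}, and root it in the middle of a tree edge. Build each class by adding its connections one at a time, and then unite the classes along the decomposition. The whole solution has no border cluster and is thin. Any other piece $F$ obtained in this way has two properties:
\begin{enumerate}
\item it has at most $w$ border clusters;
\item these are connected to each other by connections outside $F$.
\end{enumerate}
If $F$ is the union of the classes of one side, this holds because its border clusters are shared with the other side, which is connected. If $F$ is part of the class of $e$, it holds because its border clusters are ends of $e$, and $K-e$ is connected.

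Suppose that $F$ has border clusters, and let $Z$ be a minimal tree of connections outside $F$ that joins them. No cluster of $Z$ is full. The discs and ribbons of $Z$ form a topological disc. The digraph $W(F)$ is drawn in the complementary disc, with its terminals on the boundary. By Lemma~\ref{lem:closed}, its reachability relation is closed for the order in which they occur there.

This boundary visits each cluster of $Z$ as many times as its degree in $Z$ (once if $Z$ has no edge), and each visit to a border cluster gives a stretch. All leaves of $Z$ are border clusters, so the degrees of the border clusters add up to at most $2w$. Hence $F$ is thin.
\end{proof}

\begin{thm}\label{thm:upper}
Derivability in cyclic $\MLLp$, and in particular in cyclic MLL, is decidable in deterministic time $2^{O(\sqrt{n\log n})}$.
\end{thm}
\begin{proof}
After applying Lemma~\ref{lem:units}, we maintain a table of valid pieces with distinct thin profiles. We start with the valid thin pieces made of one connection. Then, for each pair of entries covering disjoint ports, we insert their union if it is valid and its profile is thin and new. When nothing more can be inserted, we accept iff the table contains a solution.

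If we accept, the term is derivable. Conversely, build a solution as in Proposition~\ref{prop:build}. By induction, using Lemma~\ref{lem:exchange} twice at each union, the table contains a piece with the same profile as each piece of this construction. A valid piece with the profile of a solution is a solution.

Validity and profiles are computed in polynomial time. By Lemma~\ref{lem:count}, the total time is $2^{O(w\log n)}$, and $w=O(\sqrt{n/\log n})$.
\end{proof}

\begin{cor}\label{cor:lambek}
Derivability in $\Lam$, $\Lam^*$ and $\Lam_1$ is decidable in time $2^{O(\sqrt{n\log n})}$. So is the parsing problem for these calculi: given a term $a$ and a set of candidate terms for each position of the antecedent, of total size $n$, decide whether some choice of candidates derives $a$.
\end{cor}
\begin{proof}
For $\Lam$, first apply the second translation of Lemma~\ref{lem:variants} to every term. Then use the encoding $\enc-$, joining the negated candidates for each position with $\oplus$.
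\end{proof}

By the untyping theorems of~\cite[§3]{Pous}, the same bound holds for derivability in typed residuated monoids and in typed cyclic MLL.

\section{Residuated monoids}\label{sec:lower}

We now prove the lower bound. We work in $\Lam_1$, with three variables, and we read an antecedent as a pipeline of processes that pass tokens from left to right.

\subsection{Rows}

The \emph{token} is the term $\tau=(x\bs x)\cdot(y\bs y)$. Note that $1\le\tau$: tokens can be created from nothing. For a word $u$ over the actions $\inp$ (input) and $\out$ (output), we define the \emph{fixed row} $\row u$ and the \emph{loose row} $[u]$ by
\begin{align*}
\row\epsilon&=z\bs z, & \row{\inp u}&=\tau\bs\row u, & \row{\out u}&=\row u\cdot\tau,\\
[\epsilon]&=1, & [\inp u]&=\tau\bs[u], & [\out u]&=[u]\cdot\tau .
\end{align*}
Fix an integer $T$. A \emph{schedule} is a monotone map $f\colon\{1,\dots,T\}\to\{1,\dots,T\}$. Let $u_f$ be the word with $T$ inputs and $T$ outputs whose $j$th output is preceded by exactly $f(j)$ inputs. We write $\row f$ and $[f]$ for $\row{u_f}$ and $[u_f]$. These terms have size $O(T)$.

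\begin{lem}\label{lem:compose}
If $f_1\circ\dots\circ f_r\le h$ pointwise, then $\row{f_1};\dots;\row{f_r}\vdash\row h$.
\end{lem}
\begin{proof}
We build the derivation from the bottom up. By the left rules, a row of the antecedent performs an input by consuming a token on its left, and an output by placing a token on its right. By the right rules, an input of the succedent supplies a token at the left end, and an output removes one from the right end.

After each supply, let all rows act for as long as they can. When $j'$ tokens have been supplied, the first row has performed its $j$th output iff $f_1(j)\le j'$. By induction, the last row has performed its $j$th output iff $f_1\circ\dots\circ f_r(j)\le j'$. At the $j$th removal we have $j'=h(j)$, so a token is available. In the end we are left with $z\bs z;\dots;z\bs z\vdash z\bs z$, which is derivable.
\end{proof}

\subsection{Sliders}

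Fix $D$ with $1\le D<T$. A \emph{pattern} is a set $A\subseteq\{D+2,\dots,T\}$. For each \emph{offset} $s\in\{0,\dots,D\}$, it defines a schedule
\[
g_{A,s}(j)=\begin{cases} j-1&\text{if }j+s\in A,\\ j&\text{otherwise.}\end{cases}
\]
The \emph{slider} $S_A$ is the list $[g_{A,0}];[\inp];\dots;[\inp]$, with $D$ copies of the \emph{absorber} $[\inp]=\tau\bs 1$. Although it has size $O(T)$, it can behave as any of these $D+1$ schedules.

\begin{lem}\label{lem:slide}
For every offset $s$, we have $S_A\vdash\row{g_{A,s}}$.
\end{lem}
\begin{proof}
Since $1\le\tau$, we have $[\inp]\le 1$ and
\[
[\inp\out u]\cdot[\inp]\le[u]\cdot\tau\cdot(\tau\bs1)\le[u].
\]
The word of $g_{A,0}$ has the form $(\inp\out)^sv$, so that the product of $S_A$ is below $[v]$. By induction on $s$, we have $1\le\row{(\inp\out)^s}$. By monotonicity, $[v]\le\row{v(\inp\out)^s}$. Finally, $v(\inp\out)^s$ is the word of $g_{A,s}$: its $j$th output is preceded by $g_{A,0}(j+s)-s$ inputs if $j\le T-s$, and by $j$ inputs otherwise.
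\end{proof}

The main difficulty is the converse. A slider could a priori change its offset along the way, or use different offsets on its two sides. Consider a sequent
\begin{equation}\label{eq:seq}
\row{f_1};S_{A_1};\row{f'_1};\ \dots\ ;\row{f_r};S_{A_r};\row{f'_r}\ \vdash\ \row h .
\end{equation}
Given offsets $s_1,\dots,s_r$, let $\Phi=\varphi_1\circ\dots\circ\varphi_r$, where $\varphi_i=f_i\circ g_{A_i,s_i}\circ f'_i$. A position $j$ is \emph{central} if, when computing $\Phi(j)$, each map $g_{A_i,s_i}$ is applied to an argument in $\{D+1,\dots,T-D\}$.

\begin{prop}\label{prop:sound}
If $\Phi\le h$ for some offsets, then \eqref{eq:seq} is derivable. Conversely, if \eqref{eq:seq} is derivable, then there are offsets such that $\Phi(j)\le h(j)$ for all central $j$.
\end{prop}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:compose} and~\ref{lem:slide}, by cut. For the second, we extract a run from a model, and we count tokens in this run.

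\emph{The model.} Take the letters $p,q,z$, and one letter for each row $\row u$ or $[u]$. The rewriting rules are the following ones, for all $a,b\ge0$.
\begin{align*}
p^aq^b\row{\inp u}&\to\row u & \row{\out u}&\to\row u\,pq & z\row\epsilon&\to z\\
p^aq^b[\inp u]&\to[u] & [\out u]&\to[u]\,pq & [\epsilon]&\to\epsilon
\end{align*}
Interpret the variables $x,y,z$ by $\dn p^*$, $\dn q^*$ and $\dn z$. The first two sets contain the empty word and are closed under product. Hence $x\bs x$ and $y\bs y$ have the same values as $x$ and $y$, and $\tau$ has value $\dn(p^*q^*)$. By induction on $u$, each row letter belongs to the value of the term with the same name. So the word spelled by the antecedent of~\eqref{eq:seq} belongs to the value of $\row h$.

Unfolding $\row h$, we obtain a \emph{run} from this word: a sequence of rewriting steps, interleaved with external actions in the order given by $u_h$. For each $\inp$, the word $pq$ is supplied at the left end. For each $\out$, a suffix $p^aq^b$ is removed. After these actions, $z$ is added at the left end and the word is rewritten to $z$. In particular, every row performs all its actions.

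\emph{Two invariants.} First, every $q$ is immediately preceded by $p$. Indeed, these letters are created as a factor $pq$, at the left end or just after a row, and they are deleted only from a factor followed by a row or by the right end. So $qq$ never occurs, and \emph{each input or removal deletes at most one $q$}.

Second, once $z$ is added it remains the first letter, and a fixed row disappears only when it is the second letter. So the fixed rows cut the word into \emph{compartments}, and each $q$ is deleted in the compartment where it was created. Let $P$ and $Q$ be the fixed rows on the left and on the right of a compartment. For the first compartment, the supplies play the role of the outputs of $P$; for the last, the removals play the role of the inputs of $Q$.

\emph{Compartments without a slider.} Here $P$ creates $T$ letters $q$, which the $T$ inputs of $Q$ must delete. Each input deletes exactly one. So the $j$th input of $Q$ comes after the $j$th output of $P$.

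\emph{Compartments with a slider.} Let $G$ be the row $[g_{A,0}]$, and define $s\ge0$ by saying that $G$ deletes $T-s$ letters $q$. They were all created by $P$. The last $T-j$ inputs of $G$ delete at most $T-j$ of them. Therefore:
\begin{equation}\label{eq:in}
\text{for $j>s$, the $j$th input of $G$ comes after the $(j-s)$th output of $P$.}
\end{equation}
Together, $P$ and $G$ create $2T$ letters $q$. The remaining $T+s$ are deleted by the $D$ absorbers and the $T$ inputs of $Q$, so that $s\le D$.

All letters $p,q$ of the compartment are created to the left of all absorbers, so $Q$ deletes nothing while an absorber is present. If one is present at the $j$th input of $Q$, then $T+s\le D+T-j$, whence $j\le D$.

Now let $D<j\le T-D$. After the $j$th input of $Q$, no absorber is left, and the later inputs of $Q$ delete at most $T-j$ letters $q$. So the absorbers and $Q$ have already deleted at least $j+s$ of them. If $G$ is still present, these letters were all created by $G$; otherwise $G$ has performed all its outputs. In both cases, $G$ has performed its $(j+s)$th output, and hence $g_{A,0}(j+s)$ inputs. By~\eqref{eq:in}, the $j$th input of $Q$ comes after the output of $P$ numbered $g_{A,0}(j+s)-s=g_{A,s}(j)$.

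\emph{Conclusion.} This defines an offset for each slider. Chaining the above precedences with the schedules of the fixed rows, we find that for central $j$ the $j$th removal comes after the $\Phi(j)$th supply. Exactly $h(j)$ supplies precede it, so $\Phi(j)\le h(j)$.
\end{proof}

\subsection{Encoding constraints}

A \emph{signed formula} has variables $s_1,\dots,s_r$ ranging over $\{0,\dots,D\}$. It is a conjunction of clauses, and each clause is a disjunction of literals ``$s_i\in X$'', for explicitly given sets $X$. By taking unions, we may assume that a clause has at most one literal per variable.

\begin{thm}\label{thm:encode}
Consider a signed formula with $m$ clauses, each of which shares a variable with at most $\Delta$ others. One can construct in polynomial time a sequent of $\Lam_1$ with three variables and size $O\bigl(r(m+(\Delta+1)D)\bigr)$ that is derivable iff the formula is satisfiable.
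\end{thm}
\begin{proof}
Colour the clauses greedily with $\Delta+1$ colours, so that clauses sharing a variable get different colours. List them colour by colour, with $D+1$ blank slots before, between and after the colours. This takes $M\le m+(\Delta+2)(D+1)$ slots. Let $T=4M$; slot $c$ owns the positions $4c-3,\dots,4c$.

Let $A_i$ be the set of all numbers $4c-1+s$ such that the clause in slot $c$ has a literal $s_i\in X$ with $s\in X$. Thanks to the blank slots, $A_i$ is a pattern, and the intervals $\{4c-1,\dots,4c-1+D\}$ of the clauses containing $s_i$ are disjoint. So for such a clause, $g_{A_i,s_i}$ lowers $4c-1$ iff its literal on $s_i$ is true. We use the sequent~\eqref{eq:seq} with the following schedules:
\begin{itemize}
\item $f'_i$ maps $4c$ to $4c-1$ if the clause in slot $c$ contains $s_i$, and fixes all other positions;
\item $f_i$ rounds every position up to an even number;
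\item $h$ is constant on each slot $c$, with value $4c-2$ if the slot holds a clause and $4c$ if it is blank.
\end{itemize}
This sequent has the announced size.

Take any offsets. The map $g_{A_i,s_i}$ lowers a position by at most one, and $f_i$ undoes this when the position was even. So $\varphi_i$ fixes $4c-2$. It maps $4c$ to $4c-2$ if slot $c$ has a true literal on $s_i$, and fixes $4c$ otherwise. Therefore $\Phi(4c)=4c-2$ if slot $c$ holds a satisfied clause, and $\Phi(4c)=4c$ otherwise.

If the offsets satisfy the formula, then $\Phi(j)\le\Phi(4c)\le h(j)$ for all $j$ in slot $c$, and the sequent is derivable. Conversely, when slot $c$ holds a clause, the computation of $\Phi(4c)$ stays in this slot, so that $4c$ is central. If the sequent is derivable, the offsets given by Proposition~\ref{prop:sound} thus satisfy every clause.
\end{proof}

\subsection{Nondeterministic time}

\begin{thm}\label{thm:lower}
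Suppose that derivability in one of $\Lam$, $\Lam^*$, $\Lam_1$ or cyclic MLL, with or without constants, is decidable in time $2^{o(\sqrt{n\log n})}$ for sequents with four variables. Let $t$ be a time-constructible function, at least the length of the input. Then every language accepted in time $t$ by a nondeterministic multitape Turing machine is decidable in deterministic time $2^{o(t)}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:variants} and the encoding $\enc-$, we get such an algorithm for $\Lam_1$ with three variables. Fix a machine with $\kappa$ two-way infinite tapes, whose accepting states idle forever, and fix an input. Let $\beta=\lfloor\gamma\log t\rfloor$ for a small constant $\gamma>0$, and $r=\lceil t/\beta\rceil$. Cut the tapes into blocks of $\beta$ cells, and time into $r$ phases of $\beta$ steps.

A \emph{trajectory} specifies the block containing each head at the times $0,\beta,\dots,r\beta$. A head moves by at most one block per phase, so there are at most $3^{\kappa r}=2^{o(t)}$ trajectories. We try them all.

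Fix a trajectory. During a phase, each head stays in its starting block or in the two adjacent ones; these $3\kappa$ blocks are the \emph{window} of the phase. A \emph{record} consists of two snapshots, taken at the start and at the end of a phase. Each gives the state, the position of each head within its prescribed block, and the contents of the window. A record has $O(\beta)$ bits. For $\gamma$ small enough, we may view it as a number at most $D=\lfloor\sqrt t\rfloor$. The variable $s_i$ holds the record of phase $i$.

A clause with one literal on $s_i$ states the conditions that concern this record alone:
\begin{itemize}
\item the machine can go from the first snapshot to the second in $\beta$ steps, following the trajectory;
\item the blocks that belong to no earlier window start with their initial contents;
\item the state and head positions are the initial ones at the start of phase $1$, and the state is accepting at the end of phase $r$.
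\end{itemize}
The other conditions are equalities between bits of two records. The state and head positions at the end of a phase equal those at the start of the next. The contents of a block at the end of a phase equal its contents at the start of the next phase whose window contains it. Each bit takes part in at most one equality, and each equality is expressed by two clauses with two literals.

This signed formula is satisfiable iff some accepting computation follows the trajectory. It has $m=O(r\beta)$ clauses, and $\Delta=O(\beta)$. Theorem~\ref{thm:encode} turns it into a sequent of size
\[
n=O\bigl(r(r\beta+\beta\sqrt t)\bigr)=O(t^2/\log t).
\]
Since $\sqrt{n\log n}=O(t)$, this sequent is decided in time $2^{o(t)}$.
\end{proof}

\begin{cor}\label{cor:sh}
A 3SAT instance with $m$ clauses reduces in polynomial time to one sequent of size $O(m^2/\log m)$, in any of these systems. Under SH, none of them can be decided in time $2^{O(n^{1/2-\varepsilon})}$ with $\varepsilon>0$.
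\end{cor}
\begin{proof}
By the usual linear transformation, we may assume that each Boolean variable occurs in at most three clauses. Group the variables arbitrarily into words of $\lfloor\frac12\log m\rfloor$ bits. This gives a signed formula with $r=O(m/\log m)$, $D\le\sqrt m$ and $\Delta=O(\log m)$, to which we apply Theorem~\ref{thm:encode}.
\end{proof}

\section{Residuated lattices: additives}\label{sec:add}

Theorem~\ref{thm:upper} allows $\oplus$, which corresponds to meets on the left of a sequent and joins on the right. The following simple observation shows that it cannot be expected to extend to $\with$.

\begin{prop}
Cyclic MALL and the equational theory of residuated lattices are decidable in time $2^{O(n)}$. Under SH, neither is decidable in time $2^{O(n^{1-\varepsilon})}$ with $\varepsilon>0$.
\end{prop}
\begin{proof}
Residuated lattices correspond to the intuitionistic fragment of MALL~\cite[§3.4]{Pous}. Up to rotation, a sequent in a cut-free derivation is determined by a set of subterm occurrences of the conclusion. So proof search with memoisation takes time $2^{O(n)}$.

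Given a 3SAT instance on the variables $1,\dots,\nu$, take term variables $x_i^0,x_i^1$. We may assume that no clause mentions a variable twice. For each clause $C$, let $a_C$ be the product, in order of increasing $i$, of the $x_i^b$ such that giving the value $b$ to $i$ falsifies a literal of $C$. Consider the inequation of linear size
\[
\prod_{i=1}^{\nu}\bigl((x_i^0\wedge1)\vee(x_i^1\wedge1)\bigr)\ \le\ \bigvee_C a_C .
\]
By distributivity, its left-hand side is a join of products, one for each assignment. If the assignment falsifies $C$, its product is below $a_C$, since the unused factors are below $1$. So the inequation is valid when the instance is unsatisfiable. Conversely, a satisfying assignment refutes it in the two-element Boolean algebra.
\end{proof}

\section{Conclusions and directions for future work}\label{sec:ccl}

Residuated monoids, Lambek grammars and cyclic MLL can be handled in time $2^{O(\sqrt{n\log n})}$. Under SH, the square root cannot be improved. The logarithm cannot be removed either, unless nondeterministic time admits a subexponential deterministic simulation. We know of no such simulation. In particular, the announced bound $2^{O(\nu\log\log\nu/\sqrt{\log\nu})}$ for 3SAT with $\nu$ variables (see~\cite{Brunner}) does not give one through the standard encoding of $t$ steps, which has $O(t\log t)$ variables~\cite{PippengerFischer}.

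\subsection{References and related work}

The question comes from the study of proof search in~\cite[§4]{Pous}. Pentus~\cite{Pentus06} proved NP-hardness with a reduction of quadratic size. That reduction already gives the conditional lower bound in the last sentence of Corollary~\ref{cor:sh}, when the number of variables is not restricted. Our rows are modelled on his nested terms, in which divisions and products alternate; his gadget selects one of two such terms. What is new in~§\ref{sec:lower} is the slider, which selects one of polynomially many at the same cost, and the resulting Theorem~\ref{thm:lower}. The division of a computation into blocks and phases goes back to Hopcroft, Paul and Valiant~\cite{HPV}.

The correctness criterion is from~\cite{Pentus98}. It underlies the algorithm of~\cite{Pentus10} and its extension to brackets by Kanovich, Kuznetsov, Morrill and Scedrov~\cite{KKMS}, which tabulate partial proof nets over intervals of the sequent. Our pieces are unions of many intervals, which is what removes the dependence on the order. The elimination of the unit by $e\bs e$, adapted in Lemmas~\ref{lem:variants} and~\ref{lem:units}, is due to Kuznetsov~\cite{Kuznetsov}.

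Subexponential algorithms from planar separators originate with Lipton and Tarjan~\cite{LiptonTarjan}; dynamic programming over planar branch decompositions was developed by Seymour and Thomas~\cite{SeymourThomas} and by Dorn et al.~\cite{Dorn}. Guessing the separators of a planar graph that depends on the unknown solution is the approach of Marx and Pilipczuk~\cite{MarxPilipczuk}. Working with clusters of logarithmic size is a form of the classical ``four Russians'' technique. The single-exponential count of reachability relations, without which our bound would lose a factor in the exponent, is that of Bonamy et al.~\cite{Bonamy}.

\subsection{Handling other structures}

The product-free Lambek calculus is NP-complete~\cite{Savateev}, and Corollary~\ref{cor:lambek} applies to it. Our sliders use the product, however, so we do not know whether the logarithmic factor is needed there. We also leave open the calculus with brackets, whose proof nets satisfy an additional condition~\cite{KKMS}.

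\subsection{Towards practical procedures}

Our table may be as large as the running time, and we have neither optimised the constants nor implemented the algorithm. It would be interesting to reach the same bound in polynomial space, and to see whether the typing test of~\cite{Pous} can discard useless pieces as effectively as it discards useless sequents.

\end{document}
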